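\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Cauchy's formula and the horospherical transform]{Cauchy's formula on slices and the holomorphic horospherical transform}
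\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Gindikin, Kr\"otz and \'Olafsson that the holomorphic horospherical Radon transform on a space of Cayley type is a Cauchy type integral. It applies to every Hardy function with integrable boundary values.
\end{abstract}
\maketitle

\section*{Introduction}

A non-compactly causal symmetric space $Y=G/H$ and the Riemannian symmetric space $X=G/K$ are real forms of one complex manifold $X_\C$. They are joined by a $G$-invariant domain $D\subset X_\C$ which contains $X$ and has Shilov boundary $Y$. Gindikin, Kr\"otz and \'Olafsson \cite{GKO03,GKO04} constructed a Hardy space $\cH^2(D)$ with a boundary value map $b:\cH^2(D)\to L^2(Y)$. A Hardy function thus lives on both real forms, and one may ask how its integrals over the horospheres of $X$ can be read off from its values on $Y$.

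For spaces of Cayley type the same authors gave the answer in \cite{GKO06}, guided by their work \cite{GKOcc} on compactly causal spaces. They continued the Radon transform of $X$ to a transform $\cR$ with values in the functions on a $CR$-manifold $\Xi_+$ of complex horospheres, and twisted it by a character $\chi$. Their main result, Theorem 5.3, says that
\begin{equation}\label{main}
\cR_\chi(f)(\xi)=\frac1{(2\pi)^n}\int_Y b(f)(y)\,\cK_\chi(\xi,y)\,dy\qquad(\xi\in\Xi_+)
\end{equation}
for $f$ in a certain subspace $\cH^2(D)_{00}$. Here $n$ is the rank of $X$ and $\cK_\chi$ is an explicit kernel of Cauchy type. (For the constant, see Remark \ref{rem}(a).) We know of no other proof.

Their argument first integrates over the unipotent group $N$ and then applies the residue theorem to $\cR(f)$. The residue calculation is short. Before it can start, however, one must know that $\cR(f)$ exists, is holomorphic, and behaves well at the boundary. The first two points rest on \cite[Theorem 3.3]{GKO06}, which places the restrictions of $f$ to $G$-orbits in Harish-Chandra's Schwartz space. Its proof uses Arthur's description of the Fourier image of that space, Faraut's Gutzmer formula, estimates for continued spherical functions and the complex convexity theorem. The third point is attributed to the assumptions on $f$.

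All of this can be avoided by taking the residue first. The domain $D$ contains a family of slices, indexed by $N$, each of which is a product of $n$ strips. Their distinguished boundaries are disjoint and fill $Y$ up to a null set. Cauchy's formula on a slice expresses $f$ through $b(f)$, and \eqref{main} is the integral of this formula over $N$. On a single slice, unitarity supplies the only bound that is needed. The convergence and holomorphy of $\cR(f)$ then come out of Fubini's theorem.

We use no result of \cite{GKO06}. Besides basic structure theory, we need only the two properties of $\cH^2(D)$ and $b$ recalled in Subsection \ref{ss-hardy}. They belong to the construction of the objects in \eqref{main} and do not involve horospheres. We obtain \eqref{main} whenever $b(f)\in L^1(Y)$, without $K$-finiteness or smoothness conditions, and for all restricted root systems of type $C_n$.

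The kernel, the coordinates on $Y$ and the idea of taking residues in a product of strips are due to \cite{GKO06}. Lemma \ref{analytic} adapts a device from the proof of \cite[Theorem 2.1.3]{GKO04}. The Gaussian factor in Proposition \ref{slice} is the classical Phragm\'en--Lindel\"of device.

\section{Horospherical coordinates on spaces of Cayley type}
\noindent
In this section we fix notation and describe $Y$, with its invariant measure, as the product of $N$ and the distinguished boundary of a multi-strip.

\subsection{Notation}
Let $\fg=\mathfrak k+\mathfrak p$ be a Cartan decomposition of a simple non-compact real Lie algebra, and let $\fa\subset\mathfrak p$ be maximal abelian. We assume throughout that the restricted roots form a system of type $C_n$, $n\ge1$:
$$\Sigma=\{\tfrac12(\pm\gamma_i\pm\gamma_j)\mid 1\le i,j\le n\}\setminus\{0\}\,.$$
This is so for every space of Cayley type. Order the roots by $\gamma_1>\dots>\gamma_n>0$ and let $\rho$ be the half sum of the positive roots, counted with multiplicity. Then $2\rho$ is an integral combination of the $\gamma_j$.

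Let $G_\C$ be the simply connected group with Lie algebra $\fg_\C$, let $G=NAK$ be the analytic subgroup for $\fg$ with its Iwasawa decomposition, and write $g\mapsto\bar g$ for the conjugation of $G_\C$ with respect to $G$. Put $X_\C=G_\C/K_\C$ and $x_o=K_\C$. For Cayley type the center of $G_\C$ lies in the connected group $K_\C$, so simple connectedness is no restriction.

We identify $\fa_\C$ with $\C^n$ by $\zeta_j=\gamma_j(\zeta)$ and write $a_\zeta=\exp\zeta$. Set
$$Z_H=\tfrac\pi2(1,\dots,1),\qquad \Omega_H=\left]-\tfrac\pi2,\tfrac\pi2\right[^n,\qquad y_o=a_{iZ_H}\cdot x_o\,,$$
$$D=G\exp(i\Omega_H)\cdot x_o,\qquad Y=G\cdot y_o\simeq G/H\,.$$
The stabilizer of $y_o$ in $G_\C$ is the complexification of $H$. Thus $Y$ is a real form of $X_\C$, fixed pointwise by the involution $g\cdot y_o\mapsto\bar g\cdot y_o$.

The multi-strip and its distinguished boundary are
$$S=\R^n+i\Omega_H,\qquad \Gamma=\bigcup_{\eps\in\{\pm1\}^n}\left(\R^n+i\tfrac\pi2\eps\right).$$
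We write $|d\zeta|$ for Lebesgue measure on the components of $\Gamma$. For $u\in N$, the \emph{slice} through $u\cdot x_o$ is the subset $\{ua_\zeta\cdot x_o\mid\zeta\in S\}$ of $D$. The Weyl group contains all sign changes, so there are $w_\eps\in K$ with $\mathrm{Ad}(w_\eps)Z_H=\frac\pi2\eps$. Hence
\begin{equation}\label{weyl}
ua_{t+ir\frac\pi2\eps}\cdot x_o=ua_tw_\eps\,a_{irZ_H}\cdot x_o\qquad(t\in\R^n,\ 0\le r\le1)\,.
\end{equation}

\subsection{The invariant measure on $Y$}
The orbit $\cU=N_\C A_\C\cdot x_o$ is Zariski open, and the stabilizer of $x_o$ in $N_\C A_\C$ is $A_\C\cap K_\C$. One has $a_\zeta\in K_\C$ exactly when $\zeta$ lies in $i\pi$ times the coroot lattice of $\Sigma$ \cite[Ch.~VII, Theorem 8.5]{He}, that is, in $2\pi i\Z^n$. So we have holomorphic coordinates
\begin{equation}\label{coord}
N_\C\times(\C/2\pi i\Z)^n\xrightarrow{\ \sim\ }\cU,\qquad (u,\zeta)\mapsto ua_\zeta\cdot x_o\,.
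\end{equation}
Fix a Haar measure $du$ on $N$, and define a measure on $\Gamma$ by
$$d\nu(\zeta)=e^{-2\rho(\re\zeta)}\,|d\zeta|\,.$$

\begin{lemma}\label{measure}
The map \eqref{coord} takes $N\times\Gamma$ bijectively onto $Y\cap\cU$, which has full measure in $Y$. The invariant measure on $Y$ can be normalized so that
$$\int_Y\phi(y)\,dy=\int_N\int_\Gamma\phi(ua_\zeta\cdot x_o)\,d\nu(\zeta)\,du\qquad(\phi\in L^1(Y))\,.$$
\end{lemma}

\begin{proof}
A proper algebraic subset of $X_\C$ meets the real form $Y$ in a null set. By \eqref{weyl} with $r=1$, the set $N\times\Gamma$ is mapped into $Y$, and clearly injectively. Conversely, a point $ua_\eta\cdot y_o$ of $Y\cap\cU$ equals $\bar ua_{\bar\eta}\cdot y_o$. Comparing coordinates gives $u\in N$ and $\im\eta\in\pi\Z^n$, so $\eta+iZ_H\in\Gamma$ modulo $2\pi i\Z^n$.

The $G_\C$-invariant holomorphic volume form on $X_\C$ is invariant under $N_\C A_\C$, hence a constant multiple of $e^{-2\rho(\zeta)}du\wedge d\zeta$. Its absolute value on $Y$ is an invariant measure.
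\end{proof}

This is the normalization of $dy$ used in \cite{GKO06}.

\section{The Hardy space on a slice}
\noindent
Our aim here is Cauchy's formula for a Hardy function on almost every slice.

\subsection{The most-continuous Hardy space}\label{ss-hardy}
The space $\cH^2(D)$ and the map $b$ are constructed in \cite[Section 3]{GKO04}. We use only the following properties.
\begin{enumerate}
\item[(H1)] $\cH^2(D)$ is a Hilbert space, continuously included in $\mathcal O(D)$, and $(L(g)f)(x)=f(g^{-1}\cdot x)$ defines a unitary representation of $G$ on it.
\item[(H2)] $b:\cH^2(D)\to L^2(Y)$ is bounded and $G$-equivariant. On a dense subspace $\cD$ consisting of analytic vectors for $L$, it is defined by
$$b(f)(g\cdot y_o)=\lim_{r\nearrow1}f(ga_{irZ_H}\cdot x_o)\qquad(g\in G)\,.$$
\end{enumerate}
By (H1), for every compact $Q\subset D$ there is a constant $c_Q$ with
\begin{equation}\label{unitary}
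|f(g\cdot x)|\le c_Q\|f\|\qquad(f\in\cH^2(D),\ g\in G,\ x\in Q)\,.
\end{equation}

\begin{lemma}\label{analytic}
Let $f\in\cD$ and $u\in N$. Then $\zeta\mapsto f(ua_\zeta\cdot x_o)$ extends from $S$ to a bounded continuous function on $\overline S$, whose value at $\zeta\in\Gamma$ is $b(f)(ua_\zeta\cdot x_o)$.
\end{lemma}

\begin{proof}
The vector $L(u^{-1})f$ is analytic. So $t\mapsto L(a_{-t}u^{-1})f$ extends holomorphically to a map $v:B\to\cH^2(D)$ on a ball $B\subset\C^n$ about $0$. For fixed $\zeta\in S$ the identity
$$f(ua_{\zeta+\eta}\cdot x_o)=v(\eta)(a_\zeta\cdot x_o)$$
holds for real $\eta\in B$, hence on the convex set $B\cap(S-\zeta)$. Choose $0<r<1$ with $ir\overline\Omega_H\subset B$. Then
$$f(ua_{t+is}\cdot x_o)=v(irs)\bigl(a_t\,a_{i(1-r)s}\cdot x_o\bigr)\qquad(t\in\R^n,\ s\in\Omega_H)\,.$$
The right side is defined and continuous on $\R^n\times\overline\Omega_H$, and it is bounded there by \eqref{unitary}. The values on $\Gamma$ are given by \eqref{weyl} and (H2).
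\end{proof}

\subsection{Cauchy's formula}
For $\eta\in S$ and $\zeta\in\Gamma$ put
$$C(\eta,\zeta)=\prod_{j=1}^n\frac{e^{i\im\zeta_j}}{1-e^{\eta_j-\zeta_j}}\,.$$
The number $e^{\eta_j-\zeta_j}$ lies on the line $i\R e^{i\im\eta_j}$, whose distance from $1$ is $\cos(\im\eta_j)$. Therefore
\begin{equation}\label{bound}
|C(\eta,\zeta)|\le\prod_{j=1}^n\frac1{\cos(\im\eta_j)}\,.
\end{equation}

If $F$ is continuous on $\overline S$, holomorphic on $S$ and $O(e^{-|\re\zeta|})$, then
\begin{equation}\label{cauchy}
F(\eta)=\frac1{(2\pi)^n}\int_\Gamma F(\zeta)\,C(\eta,\zeta)\,|d\zeta|\qquad(\eta\in S)\,.
\end{equation}
Indeed, for $n=1$ the only pole of $(1-e^{\eta-\zeta})^{-1}$ in $\overline S$ is at $\zeta=\eta$, with residue $1$. In the positively oriented boundary of $S$, the line $\R+i\frac\pi2\eps$ has sign $-\eps$, and $-\eps/(2\pi i)=e^{i\im\zeta}/(2\pi)$ on this line. For general $n$ apply this in one variable after another. This is allowed because, by continuity, $F$ stays holomorphic in each variable when the others move to the boundary.

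\begin{proposition}\label{slice}
Let $f\in\cH^2(D)$ with $b(f)\in L^1(Y)$. For almost all $u\in N$ and all $\eta\in S$,
$$e^{-2\rho(\eta)}f(ua_\eta\cdot x_o)=\frac1{(2\pi)^n}\int_\Gamma e^{-2\rho(\zeta)}\,b(f)(ua_\zeta\cdot x_o)\,C(\eta,\zeta)\,|d\zeta|\,.$$
\end{proposition}

\begin{proof}
Choose $f_m\in\cD$ with $\sum_m\|f_m-f\|^2<\infty$. By (H2), the function $\sum_m|b(f_m)-b(f)|^2+|b(f)|$ is integrable on $Y$. By Lemma \ref{measure}, its pull-back under $\zeta\mapsto ua_\zeta\cdot x_o$ is $\nu$-integrable for almost all $u$. Fix such a $u$, and write $\beta_m$ and $\beta$ for the pull-backs of $b(f_m)$ and $b(f)$. Then
$$\beta_m\to\beta\ \text{ in }L^2(\nu),\qquad\beta\in L^1(\nu)\,.$$
For $0<\delta\le1$ let $q_\delta(\zeta)=e^{-\delta(\zeta_1^2+\dots+\zeta_n^2)}$, so that $|q_\delta(\zeta)|\le e^{n\pi^2/4-\delta|\re\zeta|^2}$ on $\overline S$. Lemma \ref{analytic} and \eqref{cauchy} give
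$$q_\delta(\eta)e^{-2\rho(\eta)}f_m(ua_\eta\cdot x_o)=\frac1{(2\pi)^n}\int_\Gamma q_\delta(\zeta)e^{-2\rho(\zeta)}\beta_m(\zeta)\,C(\eta,\zeta)\,|d\zeta|\,.$$
Let $m\to\infty$. The left side converges by (H1). On the right we may replace $\beta_m$ by $\beta$, because $q_\delta\,C(\eta,\cdot)\in L^2(\nu)$ by \eqref{bound}. Now let $\delta\to0$. Since $\beta\in L^1(\nu)$, dominated convergence gives the assertion.
\end{proof}

\section{The holomorphic Radon transform as Cauchy integral}
\noindent
It remains to recall the two transforms of \cite[Section 5]{GKO06} and to integrate Proposition \ref{slice} over $N$.

\subsection{The two transforms}
Let $M_\C=Z_{K_\C}(A)$, let $\xi_o$ be the base point of the space $G_\C/M_\C N_\C$ of complex horospheres, and put
$$\Xi_+=G\exp(i\Omega_H)\cdot\xi_o,\qquad\gamma_0=\gamma_1+\dots+\gamma_n,\qquad\chi=\gamma_0-2\rho\,.$$
For $\xi=ga_\eta\cdot\xi_o$ with $g\in G$ and $\eta\in i\Omega_H$, the twisted Radon transform is
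$$\cR_\chi(f)(\xi)=e^{-\gamma_0(\eta)}\int_Nf(gua_\eta\cdot x_o)\,du\,,$$
and the untwisted one is $\cR(f)(\xi)=e^{\chi(\eta)}\cR_\chi(f)(\xi)$.

Since $\chi$ is an integral combination of the $\gamma_j$, the formula
$$\kappa(ua_\zeta\cdot x_o)=e^{i\chi(\im\zeta)}\prod_{j=1}^n\frac1{1-e^{-\zeta_j}}$$
defines an $M_\C N_\C$-invariant function on $\cU$, away from its poles. The Cauchy kernel is
$$\cK_\chi(g\cdot\xi_o,y)=\kappa(g^{-1}\cdot y)\qquad(g\in G_\C)\,.$$
In the notation of \cite{GKO06}, $e^{-\zeta_j}$ is $h_j$ and $e^{i\chi(\im\zeta)}$ is $\chi(t(\cdot))$. For $\xi\in\Xi_+$ the kernel is defined for almost all $y\in Y$, by Lemma \ref{measure}. The twisted Cauchy transform is
$$\cC_\chi(f)(\xi)=\int_Yb(f)(y)\,\cK_\chi(\xi,y)\,dy\,.$$

The definition of $\cH^2(D)_{00}$ requires, among other things, that $b(f)$ lie in the space $\cS(Y)$ of smooth functions all of whose $U(\fg)$-derivatives decay faster than any exponential. Such functions are integrable, so the following theorem applies to all of $\cH^2(D)_{00}$.

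\begin{theorem}\label{thm}
Suppose that $Y$ is of Cayley type or, more generally, that $\Sigma$ is of type $C_n$. Let $f\in\cH^2(D)$ with $b(f)\in L^1(Y)$. Then for every $\xi\in\Xi_+$ the integrals defining $\cR_\chi(f)(\xi)$ and $\cC_\chi(f)(\xi)$ converge absolutely, and
$$\cC_\chi(f)(\xi)=(2\pi)^n\,\cR_\chi(f)(\xi)\,.$$
\end{theorem}

\begin{proof}
Replacing $f$ by $L(g^{-1})f$, we may assume that $\xi=a_\eta\cdot\xi_o$ with $\eta\in i\Omega_H$. For $(u,\zeta)\in N\times\Gamma$ the point $a_{-\eta}ua_\zeta\cdot x_o$ lies in $N_\C a_{\zeta-\eta}\cdot x_o$. Hence
$$\cK_\chi(\xi,ua_\zeta\cdot x_o)=e^{-\chi(\eta)}\,e^{-2i\rho(\im\zeta)}\,C(\eta,\zeta)\,,$$
which is bounded by \eqref{bound}. Multiplied by $e^{-\chi(\eta)}$, Proposition \ref{slice} therefore reads
$$e^{-\gamma_0(\eta)}f(ua_\eta\cdot x_o)=\frac1{(2\pi)^n}\int_\Gamma b(f)(ua_\zeta\cdot x_o)\,\cK_\chi(\xi,ua_\zeta\cdot x_o)\,d\nu(\zeta)$$
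for almost all $u$. By Lemma \ref{measure} and Fubini's theorem, the right side is an integrable function of $u$ with integral $(2\pi)^{-n}\cC_\chi(f)(\xi)$. The same is then true of the left side.
\end{proof}

\begin{remark}\label{rem}
(a) The constant $(2\pi)^n$ is the one given in the introduction of \cite{GKO06} and at the start of the proof of Theorem 5.3 there. The statement of that theorem has $(-2\pi i)^n$. This is a slip: a factor $i^n$, which appears in the course of that proof, is omitted in its last line.

(b) The regularity of the Radon transform is now a consequence. Integrating Proposition \ref{slice} over $N$ gives, for $g\in G$ and $\eta\in S$,
$$\cR(f)(ga_\eta\cdot\xi_o)=\frac1{(2\pi)^n}\int_N\int_\Gamma e^{-2\rho(\zeta)}\,b(f)(gua_\zeta\cdot x_o)\,C(\eta,\zeta)\,|d\zeta|\,du\,.$$
By \eqref{bound}, the map $\eta\mapsto C(\eta,\cdot)\in L^\infty(\Gamma)$ is holomorphic. The map $g\mapsto b(f)(g\,\cdot)\in L^1(Y)$ is continuous, and it is smooth if $b(f)\in\cS(Y)$. So $\cR(f)$ is a continuous $CR$-function on $\Xi_+$, and a smooth one for $f\in\cH^2(D)_{00}$.

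(c) The proof shows where the twist $\chi=\gamma_0-2\rho$ comes from. The term $\gamma_0$ records the orientation of the components of $\Gamma$, and the term $-2\rho$ is the phase of the holomorphic volume form along them.
\end{remark}

\subsection{The hyperboloid}
The case $n=1$ needs no separate treatment.

\begin{example}
Let $\fg=\mathfrak{so}(1,m)$, so that $\chi=(2-m)\gamma_1$. Realize $X_\C$ as the quadric $\langle x,x\rangle=1$ for the Lorentz form on $\C^{m+1}$, and the horospheres as the non-zero isotropic vectors, with $\langle\xi_o,ua_\zeta\cdot x_o\rangle=e^{-\zeta}$. If $m=2k$ is even, then $e^{i\chi(\im\zeta)}=(-1)^{k-1}$ on both lines of $\Gamma$. Theorem \ref{thm} becomes
$$\int_Y\frac{b(f)(y)}{1-\langle\xi,y\rangle}\,dy=(-1)^{k-1}\,2\pi\,\cR(f)(\xi)\qquad(\xi\in\Xi_+)\,,$$
which is the formula of \cite[Theorem 4.3]{GKO06}.
\end{example}

\end{document}
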